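# Time- and Distance-Headways in the Nagel-Schreckenberg Model with a Long Hindrance: Exact Results for Every Maximum Speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** The headway distributions of the Nagel-Schreckenberg model of single-lane traffic are known exactly on a homogeneous highway when the maximum speed is 1. For larger maximum speeds, the effects of hindrances have been studied by simulation. We treat a speed-halving hindrance of large length $\ell$ rigorously, for every maximum speed $V_{max}\ge2$ and every braking probability $0<p<1$. Over an interval of densities we obtain the mean time-headway at every site, including its $1/\ell$ term, and the limiting time- and distance-headway distributions inside the hindrance. We also determine the capacity of the highway to order $1/\ell$ and prove that a macroscopic jam forms behind the hindrance.

## 1. Introduction:

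Vehicular traffic can be described as a fluid, as a gas, or as a system of individual interacting particles [1]. The *Nagel-Schreckenberg* (**NS**) model [2] belongs to the last class. Its steady state is known for $V_{max}=1$ [3]. For $V_{max}\ge2$ the vehicles remember their speeds and no exact solution is available.

The *distance-headway* (**DH**) of a vehicle is the number of empty sites ahead of it. The *time-headway* (**TH**) is the number of time steps between the passages of two consecutive vehicles at a detector. The mean TH is the reciprocal of the flux $J$.

For $V_{max}=1$ on a homogeneous highway, the DH distribution was found in [4,5] and the TH distribution in [6,7]. The TH calculation was later extended to other updates of the exclusion process [8,9]. Chowdhury, Pasupathy and Sinha [7] also simulated the effects of the hindrances of Emmerich and Rank [10] for $V_{max}=5$. Flux plateaus and phase separation at bottlenecks are familiar from simulations and mean-field theories [1,10,11]. The rigorous results known to us concern the exclusion process [12,13]. For that process, the flux through an extended bottleneck is known to reduce to that of an open system when the hopping rate in the bottleneck tends to zero [11,14].

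In this paper we study the model of [7] analytically, for all $V_{max}\ge2$ and $0<p<1$. For a hindrance of length $\ell$ on a much longer ring, we prove that

$$J=\frac{1-\sqrt p}{2}+\frac{3(1-p)}{8\ell}+O\!\left(\frac{\log \ell}{\ell^{2}}\right)\tag{1}$$

on an interval of densities around $1/2$, uniformly in the size of the ring. No other density gives a larger flux, up to the stated error. For small $p$ our interval approaches the largest possible one, $(1/(2V_{max}),1/2]$. On this plateau we find both limiting headway distributions inside the hindrance.

Section 2 describes the model and two solvable reference models. In section 3 we obtain the DH distribution and analyse the jam. Section 4 treats the TH and completes the proof of (1). The results are collected in section 5.

## 2. The Models:

A ring of $L$ sites carries $N$ vehicles, $0<N<L$, at density $c=N/L$. Each has a speed $u\in\{0,\dots,V\}$, where $V=V_{max}\ge2$. The hindrance is $H=\{1,\dots,\ell\}$. All vehicles are updated in parallel.

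*Step 0: Hindrance.* If the vehicle is in $H$, then $u\to\lfloor u/2\rfloor$.

*Step 1: Acceleration.* $u\to\min(u+1,V)$.

*Step 2: Deceleration.* $u\to\min(u,\mathrm{DH})$.

*Step 3: Randomization.* If $u>0$, then $u\to u-1$ with probability $p$.

*Step 4: Movement.* The vehicle advances $u$ sites.

Step 0 is the halving rule of [7,10], with the integer speed rounded down. We put

$$q=1-p,\qquad r=\sqrt p,\qquad s=\frac1{1-r},\qquad T_*=2s .\tag{2}$$

On a long homogeneous ring with $V_{max}=1$ the flux is $\frac12[1-\sqrt{1-4qc(1-c)}]$ [3], so $T_*$ is the mean TH of that model at $c=1/2$.

The letter $C$ denotes constants independent of $\ell$, $L$ and $N$. The letter $\zeta$ denotes nonnegative random variables with $P(\zeta>t)\le Ce^{-t/C}$. Both may change from line to line.

**Passage times.** Unroll the ring, and let vehicle $n$ follow vehicle $n-1$, so that the positions obey $X_{n+N}=X_n-L$. Let $G(n,x)$ be the first time at which $X_n>x$. The points $(n+N,x)$ and $(n,x+L)$ are identified. The TH at $x$ is $G(n+1,x)-G(n,x)$.

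Attach an independent sequence of coins to each point $(n,x)$. Whenever vehicle $n$ is at $x$ with positive DH, it uses the next of these coins in Step 3. Let $\omega(n,x)$ be the index of the first coin that does not prescribe braking. These *weights* are independent, with $P(\omega=k)=qp^{k-1}$ for $k\ge1$. We call this law geometric with ratio $p$.

A vehicle with positive DH that does not brake always moves. Therefore

$$0\le G(n,x)-\max\{G(n,x-1),\,G(n-1,x+1)\}\le\omega(n,x).\tag{3}$$

Outside the hindrance we also have

$$G(n,x)\le\max\{G(n,x-1)+1,\;G(n-1,x+2)+\omega(n,x)\}.\tag{4}$$

Indeed, if $G(n-1,x+2)>G(n,x-1)$, this follows from (3). Otherwise the vehicle either jumps over $x$, or lands there with positive speed and DH at least 2. In the latter case it moves at the next step even if it brakes.

For $m<\ell$, call vehicle $n$ *$m$-slow* if $\omega(n,x)\ge2$ on some $2V$ consecutive sites of $[1,m]$. This fails with probability at most $Ce^{-m/C}$, independently for different $n$.

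An $m$-slow vehicle lands on one of the first $V$ sites of that run. Its speed is then at least halved at each step, so it falls to 0 or 1 within the run. Step 0 keeps the speed at most 1 in the rest of $H$. For such a vehicle and $m<x\le\ell$, therefore,

$$G(n,x)=\max\{G(n,x-1),\,G(n-1,x+1)\}+\omega(n,x).\tag{5}$$

For $\ell>2V$ the steady state is unique, because one vehicle can be slowed and held at site $\ell$ until all the others have closed up behind it. To view this state from a vehicle, shift the labels by an independent uniform number in $\{1,\dots,M\}$ and let $M\to\infty$ along a subsequence. The increments of $G$ become stationary in $n$, the coins remain independent, and (3)–(5) persist.

By the ergodic theorem, $G(n,x)/n\to T$ as $n\to\pm\infty$, where $T=1/J$ is the mean TH at every site. By (3), $T$ is at most its value for $V_{max}=1$. It is therefore bounded when $c$ stays away from 0 and 1.

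**The infinite reference model.** Equation (5) is the recursion of last-passage percolation. Call $i=2n+x$ the *level* of the point $(n,x)$, and write $[i,x]$ for the same point. The two points on the right of (5), its *parents*, are $[i-1,x\pm1]$. Let $\Lambda(z,v)$ be the largest total weight of a path from $z$ (excluded) to $v$, each step going from parent to child.

We use two known facts for independent geometric weights on the plane [15–17]. First, almost surely and uniformly in $|y|\le t$,

$$\Lambda([-t,y],[0,0])=\frac{t+r\sqrt{t^2-y^2}}{q}+o(t).\tag{6}$$

Second, fix $\xi\in(-1,1)$. As $t\to\infty$ with $y/t\to\xi$, the increments of $\Lambda([-t,y],\cdot)$ converge almost surely to those of a solution $B^\xi$ of (5), the Busemann function. Its increments are stationary under translations. They are independent along any path of parent-child edges on which $x$ increases.

The increment from $(n,x-1)$ to $(n,x)$ is geometric with some ratio $\alpha\in(p,1)$. The increment from $(n-1,x+1)$ to $(n,x)$ is geometric with ratio $p/\alpha$. The number $\alpha$ is continuous in $\xi$. At $\xi=0$ it equals $r$, and both increments have mean $s$.

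**The finite reference model.** Impose (5) on a strip $1\le x\le w$, omitting parents outside the strip. This is the parallel exclusion process with open boundaries, whose flux is known [18,19]. We need it in the following form.

Put $k=w-1$. Let $W_1,W_2$ be independent random walks from 0 with step law $(1-r)r^j$, $j\ge0$. Put

$$M=\max_{1\le j\le k}[W_2(j)-W_1(j-1)],\qquad \rho=r^{\,2M+W_1(k)-W_2(k)}\le1 .$$

Barraquand, Corwin and Yang [20, Theorem 1.3, with $a=c_1=c_2=r$] showed that the increments along a row have a unique, ergodic, stationary law. In the stationary solution $B$, the process $B(n,1+j)-B(n,1)-j$ is distributed as $W_1(j)$ reweighted by $\rho/E\rho$.

To compute with this law, write $\rho=q\sum_{g_0\ge M}r^{g_0}r^{g_k}$, where $g_j=g_0+W_1(j)-W_2(j)$. Each step of the walks then contributes $(1-r)^2Q(g_{j-1},g_j)$, with

$$Q(g,g')=\sum_{h=0}^{\min(g,g')}r^{g-h}\,r^{g'-h},\qquad g,g'\ge0 .$$

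The inverse of $Q$ is tridiagonal, with $1+p$ on the diagonal and $-r$ beside it. Also $Qe_0=(r^g)_{g\ge0}$. Hence $E\rho=q(1-r)^{2k}\mu_{k+2}$, where

$$\mu_j=Q^j(0,0)=\frac2\pi\int_0^\pi\frac{\sin^2\theta\,d\theta}{(1+p-2r\cos\theta)^j}=\frac{A_0\,[1+A_1/j+O(j^{-2})]}{(1-r)^{2j}\,j^{3/2}}\tag{7}$$

by Laplace's method, with $A_0>0$. In particular, $\rho/E\rho\le Cw^{3/2}$.

Inserting the factor $W_1(1)$ and summing over $g_0$ gives the vector $g(g+1)r^g/(2q)$. Applying $Q^{-1}$ twice shows that this vector is $(qQ^3-Q^2/q)e_0$. Since $B(n+1,1)=B(n,2)+\omega(n+1,1)$, the mean TH of the strip is

$$T_w=1+\frac1q+\frac{E[\rho W_1(1)]}{E\rho}=1+q\,\frac{\mu_{w+2}}{\mu_{w+1}}=T_*-\frac{3(1+r)}{2(1-r)\,w}+O(w^{-2}).\tag{8}$$

**A bound on growth in time.** Fix $\varepsilon>0$. By (6), there is a $k_0$ for which the mean passage time from $(n,x)$ to $(n+k_0,x)$ exceeds $(T_*-\varepsilon/3)k_0$. The paths involved stay within $k_0$ sites of $x$. Concatenating such blocks and applying Chernoff's bound gives

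$$F(n,x)-F(n-k,x)\ge(T_*-\varepsilon)k-\zeta\qquad\text{for all }k\ge0.\tag{9}$$

Here $F=B$, and $x$ is any site at distance at least $k_0$ from the edges of the strip.

For large $\ell$, (9) also holds with $F=G$ and $x=\lfloor\ell/2\rfloor$. In that case we count a block only when all its vehicles are $\lfloor\ell/4\rfloor$-slow, and apply Chernoff's bound to the even and odd blocks separately.

## 3. Distance-Headway Distribution and the Nature of the Jam

**Traffic inside the hindrance.** Let $\ell\to\infty$ with $T$ bounded. Centre the coordinates at a site of $H$ whose distances to both ends diverge. By (3), every increment of $G$ along an edge is bounded by a TH, so these increments are tight. Every subsequential limit obeys (5) on the whole plane, with independent weights. In such a limit, for fixed $v$ and large $t$,

$$G(v)=\max_y\{G[-t,y]+\Lambda([-t,y],v)\}.\tag{10}$$

Suppose that, for each $v$, a maximizer satisfies $y/t\to\xi\in(-1,1)$ in probability. Then $G$ has the same increments as $B^\xi$, by the standard path-crossing argument (see [16]), which runs as follows.

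If $v'$ is a parent of $v$, and $z',z$ are the corresponding maximizing points, then

$$\Lambda(z',v)-\Lambda(z',v')\le G(v)-G(v')\le\Lambda(z,v)-\Lambda(z,v').$$

Exchanging the halves of two crossing paths shows that $\Lambda([-t,y],v)-\Lambda([-t,y],v')$ is monotone in $y$. Thus the increments of both $G$ and $B^\xi$ lie between those of $B^{\xi-\varepsilon}$ and $B^{\xi+\varepsilon}$. The means of these two bounds approach each other as $\varepsilon\to0$, which proves the claim.

Call the sequence of systems *saturated* if $T\to T_*$. Section 4 shows that this holds on the plateau. In a saturated limit, let $y$ be a maximizer for $v=[0,0]$, with $t$ even. Then (6) gives

$$G[t,0]-G[0,0]\ge\Lambda([-t,y],[t,0])-\Lambda([-t,y],[0,0])\ge st+\frac{ry^2}{4qt}-o(t),$$

where the error is $o(t)$ in probability. The left side is nonnegative, and by Fatou's lemma its mean is at most $st$. Hence $y/t\to0$ in probability. The same argument applies at every $v$. Thus *in a saturated hindrance the increments of $G$ converge in law to those of $B^0$.*

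Counting the time steps that a vehicle spends at $x$ gives

$$P(x\text{ is occupied, with DH}\ge k)=\frac1T\,E\big[G(n,x)-\max\{G(n,x-1),G(n-1,x+k)\}\big]_+ .\tag{11}$$

The quantity being averaged is at most a TH. The TH converges in law to that of $B^0$, and its mean converges to the mean $T_*$ of that limit. It is therefore uniformly integrable, and (11) converges.

The same reasoning applies to the homogeneous ring with $V_{max}=1$ and $c=1/2$, whose DH distribution is known [4,5,7]. The two limits coincide. So, in a saturated hindrance, the DH of a vehicle found at a site far from both ends has the limiting distribution

$$\boxed{\;\mathcal P^{dh}(0)=\frac{r}{1+r},\qquad \mathcal P^{dh}(k)=\frac{r^{k-1}}{(1+r)^{k+1}}\quad(k\ge1).\;}\tag{12}$$

**A limit on the flux.** Let $B$ be the stationary solution on the strip $m<x\le\ell$, driven by the same weights as $G$. Consider the minimum of $G(n,x)-B(n,x)$ over this strip. By (5) and induction on $x$, it does not decrease from row $n-1$ to row $n$ if vehicle $n$ is $m$-slow. Otherwise, by (3), it decreases by at most $\sum_{x=m+1}^\ell\omega(n,x)$. This sum is independent of whether the vehicle is $m$-slow. Hence, at every density,

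$$T\ge T_{\ell-m}-C\ell e^{-m/C}.\tag{13}$$

In particular $T\ge T_*-C/\ell$.

**The unhindered road is strictly faster.** To reverse (13), we must show that the rest of the road rarely holds back the hindrance. Let $a$ be a profile on one level, finite on a finite nonempty set and $-\infty$ elsewhere. Using the weights of the next level, define

$$\begin{aligned}Sa(x)&=\max\{a(x-1),a(x+1)\}+\omega(x),\\ \hat Sa(x)&=\min\big\{Sa(x),\ \max[a(x-1)+1,\ Sa(x+2)+\omega(x)]\big\}.\end{aligned}\tag{14}$$

Both maps are monotone and commute with the addition of constants. By (3) and (4), $\hat S$ bounds the evolution of $G$ from above outside the hindrance.

Take an independent copy of $B^0$, normalized by $B^0[0,0]=0$, and put $f_i(x)=\max_\pm B^0[i-1,x\pm1]$. Then $Ef_i(x)=is-1/q$, and

$$f_2(x)=\max_\pm\{f_1(x\pm1)+\omega[1,x\pm1]\},$$

where the weights on the right are independent of $f_1$. Let $f=f_1-Ef_1$, translated by one site when parity requires it, and define

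$$\Psi(a)=E_f\max_x\{a(x)+f(x)\}.$$

This functional is monotone, is invariant under translations, and is at least $\max_xa(x)$. The increments of $f_2$ have the same law as those of $f_1$. Interchanging two maxima therefore gives

$$E\Psi(Sa)=\Psi(a)+s.\tag{15}$$

We now compare $\hat S$ with $S$ by a local modification of the weights, in the spirit of [21,22]. Let $a_j=S^ja$, and put

$$Z=\max_x\{a_1(x-1)+f(x)\},\qquad Z'=\max_x\{a_4(x)+f(x)\}.$$

Let $x_0$ be the leftmost maximizer in $Z$. We have $Z'\ge Z$, and $E(Z'-Z)=3s$ by (15). With $K=\lceil6s\rceil$, the event $Z'\le Z+K$ has probability at least $1/2$. On this event,

$$a_2(x)+f(x)\le Z+K\ \text{ for all }x,\qquad a_2(x_0+2)\le a_4(x_0)\le a_1(x_0-1)+K .$$

Add $K+1$ to the weight at $x_0-1$ on the first level, and also to the weight at $x_0$ on the second level. The profile $a_2$ changes only at $x_0-2$ and $x_0$. Afterwards $a_2+f$ is at least $Z+2K+3$ at $x_0$, and at most $Z+2K+1$ elsewhere.

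Thus $x_0$ can be recovered from the modified weights and $f$. The modification is therefore injective for each $f$, and its image has probability at least $\delta=p^{2K+2}/2$.

In the modified configuration, $a_1(x_0-1)>a_2(x_0+2)$, and the second-level weight at $x_0$ is at least 2. By (14), $\hat Sa_1(x_0)\le a_2(x_0)-1$. So replacing $a_2$ by $\hat Sa_1$ lowers the maximum of $a_2+f$ by at least 1. Since $\hat S\le S$ in every configuration,

$$E\Psi(\hat S\hat Sa)\le E\Psi(\hat SSa)\le\Psi(a)+2s-\delta .\tag{16}$$

**Tracing a delay back to the hindrance.** Let $R$ be even, and let $v=[i,x]$ be more than $3R$ sites from every copy of $H$. On level $i-R$, start from the profile that is 0 on $[x-R,x+3R]$ and $-\infty$ elsewhere. Apply $\hat S$ a total of $R$ times, and call the value at $v$ $sR+Y(v)$. Since $\hat Sa(x)$ involves $a$ only at $x-1$, $x+1$ and $x+3$,

$$G(v)\le\max_{x-R\le y\le x+3R}G[i-R,y]+sR+Y(v).\tag{17}$$

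The initial profile has $\Psi\le C\sqrt R$, by Doob's inequality for the random walk $B^0[0,\cdot]$. So (16) gives $EY\le-\delta R/2+C\sqrt R$.

Changing the weights on one level changes $Y$ by at most twice the largest change. Hence $Y-EY$ is a sum of $R$ martingale differences. Each is bounded by $2(M+EM)$, where $M$ is the largest of at most $2R+1$ weights on the level concerned. For $\theta=R^{-1/2}$ and large $R$, each has conditional exponential moment at most $1+C\theta^2\log^2R$. Thus

$$(2R+1)\,Ee^{\theta(Y+\delta R/4)}\le(2R+1)\,e^{-\delta\sqrt R/4+C\log^2R}\le\tfrac12\tag{18}$$

for a sufficiently large $R$, which we now fix.

Start at a point $z_0=v$ outside the hindrance. Pass repeatedly to a maximizer in (17), obtaining $z_1,z_2,\dots$, and stop on coming within $3R$ sites of a copy of $H$.

Along any prescribed chain the variables $Y(z_j)$ are independent, since they use disjoint levels in a single unhindered stretch. Each step has $2R+1$ choices. Let $\zeta$ be the supremum of $\sum_j(Y(z_j)+\delta R/4)$ over all finite chains from $v$. By (18), $Ee^{\theta\zeta}\le\sum_{k\ge0}2^{-k}=2$, and

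$$G(v)-G(z_k)\le(s-\delta/4)\,kR+\zeta .\tag{19}$$

For large $\ell$ the chain must stop. Otherwise (19) would give $T\le T_*-\delta/2$, contrary to (13).

From now on, assume $\ell_0\le\ell\le\eta L$, with $\eta$ sufficiently small and $\ell_0$ sufficiently large. Assume also one of the following conditions.

**(A)** $|c-\frac12|\le2\eta$, with any $0<p<1$.

**(B)** $c_1\le c\le\frac12$, for a fixed $c_1\in(\frac1{2V},\frac12)$, with $p\le p_0(V,c_1)$ sufficiently small.

Order the points lexicographically, first by $n$ and then by $x$, and write $|(n,x)|=|n|+|x|$. We claim that there is a constant $\kappa>0$ with the following property. For every $v=(n,x)$ with $x\in[-\eta L,\ell+\eta L]\setminus H$, there is a point $z=(n',x')$, not later than $v$ and with $x'$ within distance $C$ of $H$, such that

$$G(v)-G(z)\le T_*(n-n')+s(x-x')-\kappa|v-z|+\zeta .\tag{20}$$

Consider case (A). If the chain stops near $H$ itself, then (20) follows from (19), because $kR=2(n-n')+x-x'$ and $|v-z_k|\le5kR$.

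Otherwise the chain has crossed at least $(1-3\eta)L$ sites, so $kR\ge L/4$. Replace its endpoint by the identified point near $H$. This changes $T_*n'+sx'$ by at most $s|2N-L|\le4s\eta L$. For small $\eta$ this is less than $\delta kR/8$, and $|v-z|\le CkR$ still holds.

The replacement increases $n'$, by $N$, only if the chain moved to the right. In that case the chain had already lowered $n$ by at least $\frac23(1-3\eta)L>N$. So $z$ precedes $v$, and (20) holds in case (A).

**Weak randomization.** In case (B) we may assume $c\le\frac12-2\eta$. Choose $\sigma_1\in(1/V,2c_1)$ and put $b=\min(1,\sigma_1V-1)$. Take $p\le1/4$, so that $\sigma_1<s\le2$.

Trace a path backwards from vehicle $n$ at time $G(v)-1$. If the current vehicle's speed was reduced by Step 2 in the preceding update, call that update *obstructed* and pass to its leader one time step earlier. Otherwise pass to the same vehicle one time step earlier. Stop within $V+2$ sites of a copy of $H$.

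For $\sigma\in\{\sigma_1,s\}$, consider along this path the quantity

$$\phi=t-T_*n-\sigma X_n(t)-2u_n(t).$$

Forward in time, an unobstructed update without braking changes $\phi$ by at most $-b$.

An obstructed update without braking puts the follower one site behind the leader's old position. Its new speed equals its old DH, which is at least the leader's old speed. So $\phi$ changes by at most $1+\sigma-T_*\le-r$.

In both cases, braking adds at most 4. A path with $k$ obstructed updates, $j$ other updates and $\beta$ brakings therefore has $\Delta\phi\le-rk-bj+4\beta$.

List, in order, the distinct points whose coins cause these brakings. Each has $\omega\ge2$ and causes at most $\omega-1$ of them. Suppose that $k'$ obstructed and $j'$ other updates separate the first uses of two consecutive listed points. Then the label drops by exactly $k'$. Also $n+X_n$ changes by at most $Vj'+1$, since an obstructed update without braking preserves it.

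There are thus at most $C_0(j'+1)$ choices for the next point, with $C_0$ independent of $p$. Summing over all lists and using independence, we get

$$E\sup e^{4\beta-(rk+bj)/2}\le\sum_{h\ge0}\Big[E\big(e^{4(\omega-1)};\,\omega\ge2\big)\sum_{k',j'\ge0}C_0(j'+1)e^{-(rk'+bj')/2}\Big]^h,$$

where the supremum is over initial segments of the backward path. The bracket is $O(p/r)=O(\sqrt p)$, so the sum is at most 2 for small $p$.

Consequently $\Delta\phi\le-(rk+bj)/2+\zeta$. As before, (13) forces the path to stop. Let $z=(n',x')$ be its final label and position. The time $G(z)$ is later than the time at which the path stops. Hence, for both values of $\sigma$,

$$G(v)-G(z)\le T_*(n-n')+\sigma(x-x')-\kappa|v-z|+\zeta .\tag{21}$$

There are three possibilities.

- If $z$ is near $H$, take $\sigma=s$.
- If $z$ is near the next copy of $H$, again take $\sigma=s$. Passing to the identified point costs $s(2N-L)\le0$. That point precedes $v$, because $n-n'\ge(1-3\eta)L/2>N$.
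- If $z$ is near the previous copy, take $\sigma=\sigma_1$. The identification costs $s(1-2c)L$. The change of slope gains at least $(s-\sigma_1)(1-3\eta)L$, which is larger for small $\eta$.

The identification multiplies $|v-z|$ by at most a constant. After reducing $\kappa$, we obtain (20) in case (B).

**The jam.** Put $x_0=\lfloor\ell/2\rfloor$. By (3), the point $z$ in (20) satisfies $G(z)\le G(n'+\ell,x_0)$, and also $G(n+\ell,x_0)\le G(n+2\ell,0)$. Combine these inequalities with (20), and with (9) for $\varepsilon=\kappa$. This gives

$$E[G(n,x)-G(n,0)]\le sx-\kappa|x|+C\ell .$$

The mean occupation of site $x$ is $E[G(n,x)-G(n,x-1)]/T$. Equation (25) below, whose proof does not use the present paragraph, shows that $T=2s+O(1/\ell)$.

Let $N_-(y)$ and $N_+(y)$ count the vehicles on the $y$ sites just behind and just beyond the hindrance. We conclude that, for some constant $\kappa'>0$ and all $y\le\eta L$,

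$$\boxed{\;EN_-(y)\ge(\tfrac12+\kappa')\,y-C\ell,\qquad EN_+(y)\le(\tfrac12-\kappa')\,y+C\ell .\;}\tag{22}$$

Thus a hindrance of fixed, sufficiently large length maintains a density difference between two regions whose sizes are proportional to $L$.

## 4. Time-Headway Distribution:

**The mean.** We continue to assume (A) or (B). Let $m=\lceil A\log\ell\rceil$, where $A$ is a large constant. Let $B$ now be the stationary solution on the strip $-m\le x\le\ell+m$, driven by the same weights as $G$. Its width is $w=\ell+2m+1\le2\ell$.

By (7), the increments in a row of $B$ have density at most $C\ell^{3/2}$ with respect to independent geometric variables of mean $s$. Chernoff's bound and a sum over pairs of sites give, for fixed $\varepsilon>0$ and all $x,x'$ in the strip,

$$|B(n,x)-B(n,x')-s(x-x')|\le\varepsilon|x-x'|+C\log\ell+\zeta_n .$$

Let $v=(n,x)$ lie on an edge of the strip, and let $z=(n',x')$ be any earlier point of the strip. Use the last estimate on rows $n$ and $n'$. Between these rows, use (9) at the site $k_0$ steps inside that edge. The variable $\sup_{k\ge0}(\zeta_{n-k}-\varepsilon k)$ again has an exponential tail. With $\varepsilon=\kappa/4$ we obtain, simultaneously for all such $z$,

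$$B(v)-B(z)\ge T_*(n-n')+s(x-x')-\tfrac\kappa2|v-z|-C\log\ell-\zeta .\tag{23}$$

Now consider the difference $D=G-B$ on the strip. It satisfies $D(n,x)/n\to T-T_w$ as $n\to\pm\infty$. Suppose $T>T_w$. Then the running maximum of $D$, in lexicographic order, is finite and grows at rate $T-T_w$ per row.

At an interior point of the strip, (3) shows that $D$ is at most its largest value at a parent. So the running maximum can increase only at the two edges.

At an edge point $v$, take the point $z$ supplied by (20). It lies in the strip, precedes $v$, and has $|v-z|\ge m/2$. Subtracting (23) from (20) gives

$$D(v)-D(z)\le\zeta+C\log\ell-\kappa m/4 .$$

The constants here do not depend on $A$. For large $A$, the positive part of the right side therefore has mean at most $\ell^{-2}$. Summing over rows and applying Fatou's lemma, we find

$$T\le T_{\ell+2m+1}+2\ell^{-2}.\tag{24}$$

This inequality also holds trivially if $T\le T_w$.

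Finally, for large $A$ the error term in (13) is also $O(\ell^{-2})$. Substituting (8) into (13) and (24) gives the mean TH at every site of the highway:

$$\boxed{\;T=\frac{2}{1-\sqrt p}-\frac{3(1+\sqrt p)}{2(1-\sqrt p)}\,\frac1\ell+O\!\left(\frac{\log\ell}{\ell^2}\right).\;}\tag{25}$$

Its reciprocal is (1). Since (13) holds at every density, (1) is also the capacity of the highway.

**The distribution.** In $B^\xi$, equation (5) expresses the TH as $\max(U,U')+\omega$. The three variables are independent and geometric, with ratios $\alpha$, $\alpha'=p/\alpha$ and $p$. Since $P(\max(U,U')>k)=\alpha^k+\alpha'^k-p^k$, convolution gives, for $t\ge2$,

$$\mathcal P_\alpha(t)=\sum_{\gamma=\alpha,\,\alpha'}\frac{q(1-\gamma)}{\gamma-p}\,(\gamma^{t-1}-p^{t-1})-q^2(t-1)p^{t-2},\tag{26}$$

where both terms of the sum are kept when $\alpha=\alpha'$. These are the distributions found for $V_{max}=1$ in equation (17) of [7], with $\alpha=1-qy/c$ in the notation of that paper.

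By (25), the hindrance is saturated under (A) or (B). Section 3 then selects $\alpha=\alpha'=r$. Hence, for every $V_{max}\ge2$, at any detector in $H$ whose distances to both ends diverge, the TH distribution converges in total variation to

$$\boxed{\;\mathcal P^{th}(t)=q\,r^{t-2}\left[\,2-2r^{t-1}-q(t-1)r^{t-2}\right],\qquad t\ge2 .\;}\tag{27}$$

The joint law of any fixed number of successive time-headways converges as well, to that of $B^0$.

**Other densities.** Let $c$ stay in any compact subset of $(0,1)$, let $\ell\to\infty$, and place the detector uniformly at random in $H$. Each limit considered in section 3 then has integrable increments that are stationary under all translations.

By the ergodic theorem, the slope $\sigma=\lim_{|y|\to\infty}G[0,y]/y$ exists. It is invariant under translations, and is therefore independent of the weights, whose law is ergodic. Condition on $\sigma$. By (6), the maximizer in (10) satisfies $y/t\to\xi$ in probability, where $\xi\in(-1,1)$ is the unique maximizer of $\sigma\xi+(r/q)\sqrt{1-\xi^2}$. The increments of $G$ are then those of $B^\xi$.

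Thus, *at every density and for every $V_{max}$, each limit of the TH distribution averaged over a long hindrance is a mixture of the distributions (26).*

## 5. Summary and Conclusion:

We have studied the NS model with a speed-halving hindrance for every $V_{max}\ge2$ and $0<p<1$. For $\ell_0\le\ell\le\eta L$, and throughout the density ranges (A) and (B), we have proved the following.

1. The mean TH at every site is (25), and the flux is (1). To order $1/\ell$ they depend on neither $V_{max}$ nor the density, and no other density gives a larger flux.
2. As $\ell\to\infty$, the DH and TH distributions far from the ends of the hindrance converge to (12) and (27).
3. A macroscopic jam forms behind the hindrance, in the sense of (22).

All the estimates are uniform in $L$, so the thermodynamic limit may be taken first. Since $J\le\min(cV_{max},1-c)$, no density outside $[1/(2V_{max}),1/2]$ can remain on the plateau as $p\to0$. The range (B) is therefore asymptotically optimal.

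The $1/\ell$ term is absent for $V_{max}=1$, where Step 0 has no effect. It appears as soon as $V_{max}\ge2$, because the unhindered road is then strictly faster, as (16) shows. That road acts as a pair of open boundaries for the hindrance, up to a change of order $\log\ell$ in its length.

Our results do not cover the short hindrances, $\ell\le5$, simulated in [7]. The shapes of the headway distributions outside the hindrance, and the exact ends of the plateau for general $p$, also remain open.

## References

[1] D. Chowdhury, L. Santen and A. Schadschneider, Phys. Rep. **329**, 199 (2000).

[2] K. Nagel and M. Schreckenberg, J. Physique I **2**, 2221 (1992).

[3] M. Schreckenberg, A. Schadschneider, K. Nagel and N. Ito, Phys. Rev. E **51**, 2939 (1995).

[4] A. Schadschneider and M. Schreckenberg, J. Phys. A **30**, L69 (1997).

[5] D. Chowdhury et al., *Particle-hopping models of vehicular traffic: distributions of distance headways and distance between jams*, arXiv:cond-mat/9706094.

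[6] K. Ghosh, A. Majumdar and D. Chowdhury, Phys. Rev. E **58**, 4012 (1998).

[7] D. Chowdhury, A. Pasupathy and S. Sinha, Eur. Phys. J. B **5**, 781 (1998); arXiv:cond-mat/9810294.

[8] P. Hrabák and M. Krbálek, *Time-headway distribution for periodic totally asymmetric exclusion process with various updates*, arXiv:1512.07027.

[9] P. Hrabák, *Time-headway distribution for random-sequential-update TASEP with periodic and open boundaries*, J. Traffic Transp. Eng. **7** (2020).

[10] H. Emmerich and E. Rank, Physica A **216**, 435 (1995).

[11] P. Greulich and A. Schadschneider, *Phase diagram and edge effects in the ASEP with bottlenecks*, arXiv:0711.3103.

[12] T. Seppäläinen, J. Stat. Phys. **102**, 69 (2001); arXiv:math/0003049.

[13] R. Basu, V. Sidoravicius and A. Sly, *Last passage percolation with a defect line and the solution of the slow bond problem*, arXiv:1408.3464.

[14] J. Szavits-Nossan, *Disordered exclusion process revisited: some exact results in the low-current regime*, arXiv:1305.0376.

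[15] J. B. Martin, Ann. Probab. **32**, 2908 (2004).

[16] N. Georgiou, F. Rassoul-Agha and T. Seppäläinen, Probab. Theory Relat. Fields **169**, 177 (2017); arXiv:1510.00859.

[17] T. Seppäläinen, *Lecture Notes on the Corner Growth Model* (2009).

[18] M. R. Evans, N. Rajewsky and E. R. Speer, J. Stat. Phys. **95**, 45 (1999).

[19] J. de Gier and B. Nienhuis, Phys. Rev. E **59**, 4899 (1999).

[20] G. Barraquand, I. Corwin and Z. Yang, *Stationary measures for integrable polymers on a strip*, Invent. Math. **237** (2024); arXiv:2306.05983.

[21] M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).

[22] J. van den Berg and H. Kesten, Ann. Appl. Probab. **3**, 56 (1993).
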